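\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\Orth}{\mathrm O}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\rmS}{\mathrm S}
\newcommand{\trans}{\mathrm{trans}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
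\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\diag}{diag}
\newenvironment{psmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\title[A single Fourier--Jacobi coefficient]{Determining vector-valued Siegel cusp forms\\ by a single Fourier--Jacobi coefficient\\ of higher cogenus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a vector-valued Siegel cusp form of genus~$n$ and level one is determined by any single Fourier--Jacobi coefficient of cogenus $h\le n-3$, provided that the minimum of the index exceeds a fixed power of the weight and that the index satisfies a rank condition modulo primes. That condition is empty if $n\ge 2h+2$. In higher level, the vanishing of one such coefficient forces the vanishing of a whole residue class of coefficients. We also show that the classical Jacobi forms which covariant differential operators extract from one coefficient still determine the cusp form. Along the way, we find nonzero Fourier coefficients of polynomially bounded index with cyclic discriminant group.
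\end{abstract}

\maketitle

\section{Introduction}

Since the work of Eichler--Zagier~\cite{EZ} and Ziegler~\cite{Ziegler}, Jacobi forms have served to reduce questions on Siegel modular forms to questions in smaller genus. For every splitting $n=g+h$, a Siegel cusp form of genus~$n$ has a Fourier--Jacobi expansion of cogenus~$h$,
\begin{gather*}
  F\begin{psmatrix}\tau&z\\ z'&\omega\end{psmatrix}
  =\sum_M \phi_M(F;\tau,z)\,e(M\omega),
\end{gather*}
in which $M$ runs through the positive definite half-integral matrices of size~$h$. If the weight of~$F$ is a representation~$\rho$ of $\GL_n(\CC)$, then the weight of $\phi_M(F)$ is the restriction of~$\rho$ to an affine group. For $g=1$ and symmetric powers, Ibukiyama--Kyomura~\cite{IK} in cogenus one and Feldmann--Raum~\cite{FR} in arbitrary cogenus converted such Jacobi forms into tuples of classical ones by means of covariant differential operators.

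These results describe the spaces in which the coefficients lie. They do not say how much of~$F$ an individual coefficient retains, or even whether it is nonzero. In cogenus one, B\"ocherer--Bruinier--Kohnen~\cite{BBK} found infinitely many nonzero coefficients in arithmetic progressions; see also~\cite{GK}. B\"ocherer--Das~\cite{BD}, extending work of Saha~\cite{Saha}, found infinitely many nonzero Fourier coefficients of square-free discriminant for vector-valued forms of level one, and thereby infinitely many nonzero coefficients in each cogenus. In none of these results can the index be prescribed. A prescribed index is a more delicate matter: in genus one the corresponding question is Lehmer's, and in genus two the norm of $\phi_M(F)$ is conjecturally an average of central $L$-values~\cite{PPSS}.

We prove that in cogenus $h\le n-3$ every large index will do, subject to a rank condition. Write $\min M$ for the minimum of $x'Mx$ on nonzero integral vectors, and $\cork_p$ for the corank of an integral matrix modulo~$p$. Let $\Gamma_1(N)\subseteq\Symp_{2n}(\ZZ)$ consist of the matrices whose lower left block is~$0$ and whose lower right block has determinant~$1$ modulo~$N$. Let $N_M$ be the largest divisor of $\det 2M$ all of whose prime factors divide~$N$.

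\begin{theorem}\label{thm:main}
Let $n=g+h$ with $g\ge3$ and $h\ge1$. There are constants $A,C>0$, depending only on~$n$, with the following property. Let $\rho$ be a polynomial representation of $\GL_n(\CC)$, homogeneous of degree $k\ge1$, and let $F$ be a cusp form of weight~$\rho$ for $\Gamma_1(N)$. Let $M$ be an index of size~$h$ such that
\begin{gather}\label{eq:corank}
  \cork_p(2M)\le g-2\quad\text{for all primes }p\nmid N
\end{gather}
and $\min M\ge C\,(kNN_M)^A$. If $\phi_M(F)=0$, then $\phi_{M_0}(F)=0$ for all $M_0\equiv M \pmod{N^3N_M}$.

In particular, in level one the map $F\mapsto\phi_M(F)$ is injective for every~$M$ that satisfies~\eqref{eq:corank} and $\min M\ge Ck^A$.
\end{theorem}

\begin{remark}
Condition~\eqref{eq:corank} holds for all~$M$ if $n\ge2h+2$. In general it holds whenever $2M$ has cyclic discriminant group, for instance if $\det2M$ is square-free. Already for $h=1$ the bound on $\min M$ must grow at least linearly in~$k$: if $\chi$ is a scalar-valued cusp form, then $\phi_M(\chi^s)=0$ whenever $\min M<s$.
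\end{remark}

The same coefficient detects congruences, with a loss that does not depend on the index.

\begin{corollary}\label{cor:congruences}
Let $N=1$, and fix a $\GL_n(\ZZ)$-stable lattice $V_\ZZ$ in the space of~$\rho$. There is an integer $N_0\ge1$ with the following property. If $F$ has Fourier coefficients in $V_\ZZ$ and $\phi_M(F)\equiv0\pmod m$ for an integer~$m$ and one index~$M$ as in Theorem~\ref{thm:main}, then $N_0F\equiv0\pmod m$.
\end{corollary}

In view of~\cite{IK,FR}, one would like to know whether the classical Jacobi forms contained in $\phi_M(F)$ see~$F$ as well. The real orthogonal group $\Orth(M)$ acts on the covariant differential operators from weight~$\rho$ to a classical weight, and we write $D\mapsto D^O$ for this action (see Section~\ref{ssec:diffops}). It turns out that a single orbit suffices.

\begin{theorem}\label{thm:constituents}
Let $n=g+h$ with $g\ge3$ and $h\ge1$, and let $\rho$ be irreducible of highest weight $\lambda_1\ge\dots\ge\lambda_n>n$. There are constants $A=A(n)$ and $C_\rho$ with the following property. Suppose that $M$ satisfies~\eqref{eq:corank} with $N=1$ and that
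\begin{gather*}
  \min M\ge C_\rho\bigl(\log(3\det2M)\bigr)^A .
\end{gather*}
Let $D\ne0$ be any covariant differential operator of index~$M$ from weight~$\rho$ to a classical weight, and let $F\neq0$ be a cusp form of weight~$\rho$ and level one. Then $D^O\phi_M(F)\ne0$ for some $O\in\Orth(M)$.
\end{theorem}

If $h=1$ and the classical weight is irreducible, then $D^O=\pm D$. In genus $n\ge4$ and for these weights, therefore, each classical constituent of each coefficient of large scalar index determines~$F$.

We do not estimate Petersson norms. Instead we use that a nonzero Fourier coefficient of index~$T$ reappears in $\phi_M(F)$ whenever the quadratic form~$T$ represents~$M$ primitively. Such representations obey a local-global principle, due to Hsia--Kitaoka--Kneser~\cite{HKK} in large codimension and to Ellenberg--Venkatesh~\cite{EV} in bounded codimension. We rely on its effective form in codimension three, proved by Einsiedler--Lindenstrauss--Mohammadi--Wieser~\cite{ELMW}. This is the one deep input to our proofs. It leaves us with the task of finding a small~$T$ in the support of~$F$ that has no local obstruction at any prime.

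Theorem~\ref{thm:cyclic} provides such a~$T$, with cyclic discriminant group away from the level. We construct it one row at a time, using the Jacobi groups of genus one and cogenus $0,\dots,n-1$. The theorem of B\"ocherer--Das, which is also proved by induction through Jacobi forms, gives the stronger conclusion of a square-free discriminant. Where it applies, it could replace Theorem~\ref{thm:cyclic} in the level one case of Theorem~\ref{thm:main}, if one gives up the bound in~$k$. Asking only for a cyclic group is what allows us to treat all levels, to bound~$T$ polynomially, and to pass to derivatives of~$F$, as Theorem~\ref{thm:constituents} requires.

The method does not reach $g=1$ or $g=2$, where the stabilizers of representations are not semisimple. In particular, Theorems~\ref{thm:main} and~\ref{thm:constituents} make no assertion about the coefficients of genus one that are studied in~\cite{IK,FR}.

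\section{Preliminaries}

We write $X'$ for the transpose of~$X$, and set $T[X]=X'TX$ and $e(X)=\exp(2\pi\sqrt{-1}\tr X)$. The lattice of half-integral symmetric matrices of size~$n$ is~$\Lambda_n$, and $\Lambda_n^+$ is the set of positive definite ones. Congruences modulo~$m$ in $\Lambda_n$ are congruences modulo $m\Lambda_n$. The lower right block of size~$j$ of~$T$ is~$T_j$. The empty matrix has determinant~$1$.

Throughout, $(V,\rho)$ is a polynomial representation of $\GL_n(\CC)$ that is homogeneous of degree $k\ge1$. We equip~$V$ with a $\mathrm U(n)$-invariant Hermitian norm.

\subsection{Siegel modular forms}

Let $e_1,\dots,e_n,f_1,\dots,f_n$ be the standard basis of $\QQ^{2n}$, with symplectic form $\langle e_a,f_b\rangle=\delta_{ab}$. The group $\Symp_{2n}(\RR)$ acts on $V$-valued functions on the Siegel upper half space $\HH_n$ by
\begin{gather*}
  (F|\gamma)(Z)=\rho(\gamma_3Z+\gamma_4)^{-1}F(\gamma Z),
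  \qquad\gamma=\begin{psmatrix}\gamma_1&\gamma_2\\ \gamma_3&\gamma_4\end{psmatrix}.
\end{gather*}
The elements $\trans(X)=\begin{psmatrix}1&X\\0&1\end{psmatrix}$ and $\rot(U)=\begin{psmatrix}U'&0\\0&U^{-1}\end{psmatrix}$ send the function $v\,e(TZ)$, with $v\in V$, to
\begin{gather}\label{eq:parabolic}
  e(TX)\,v\,e(TZ)\qquad\text{and}\qquad\rho(U)v\,e(UTU'Z).
\end{gather}

We let $\rmS_\rho(N)$ be the space of those cusp forms of weight~$\rho$ for the principal congruence subgroup $\Gamma(N)$ that are invariant under all integral translations. They have Fourier expansions
\begin{gather*}
  F(Z)=\sum_{T\in\Lambda_n^+}a(T)\,e(TZ).
\end{gather*}
Cusp forms for $\Gamma_1(N)$ belong to $\rmS_\rho(N)$ and satisfy
\begin{gather}\label{eq:symmetry}
  a(UTU')=\rho(U)\,a(T)\quad\text{for }U\in\SL_n(\ZZ).
\end{gather}

\begin{lemma}\label{la:twist}
Let $F\in\rmS_\rho(N)$. The part of its Fourier series supported on a given union of classes modulo~$m$ lies in $\rmS_\rho(Nm^2)$.
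\end{lemma}

\begin{proof}
It is a linear combination of the forms $F|\trans(X)$ with $X\in m^{-1}\Sym_n(\ZZ)$, and conjugation by $\trans(X)$ maps $\Gamma(Nm^2)$ into $\Gamma(N)$.
\end{proof}

The next lemma is Siegel's classical application of the maximum principle, which we carry out for vector-valued weights.

\begin{lemma}\label{la:siegel}
If $0\ne F\in\rmS_\rho(N)$, then $a(T)\ne0$ for some~$T$ with $\tr T\le C_1kN^{n(2n+1)}$, where $C_1$ depends only on~$n$.
\end{lemma}

\begin{proof}
Let $\mu$ be the least trace in the support of~$F$, and let $I\le N^{n(2n+1)}$ be the index of $\Gamma(N)$. Put $\Phi=\bigotimes_\gamma F|\gamma$, with $\gamma$ running through $\Gamma(N)\backslash\Symp_{2n}(\ZZ)$, and $\tilde\rho=\rho^{\otimes I}$. The function $\psi(Z)=|\tilde\rho(Y^{1/2})\Phi(Z)|$, where $Y=\operatorname{Im}Z$, is invariant under $\Symp_{2n}(\ZZ)$. By cuspidality it has a positive maximum at a point~$Z_0$ of Siegel's fundamental domain. There $Y_0\ge c$ for a constant $c=c(n)>0$.

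The function $s\mapsto e(-\mu s)\tilde\rho(Y_0^{1/2})\Phi(Z_0+s1_n)$ is holomorphic, periodic and bounded for $\operatorname{Im}s\ge-c/2$. The eigenvalues of $Y_0(Y_0-c/2)^{-1}$ are at most~$2$. The maximum principle thus gives
\begin{gather*}
  \psi(Z_0)\le\exp(-\pi\mu c)\,2^{kI/2}\,\psi(Z_0),
\end{gather*}
which bounds~$\mu$ as claimed.
\end{proof}

\subsection{Jacobi forms}

For $n=g+h$, the Jacobi group $\Jac_{g,h}\subseteq\Symp_{2n}$ is the stabilizer of the vectors $e_{g+1},\dots,e_n$. For its elements, $\gamma_3Z+\gamma_4$ lies in the complex points of the affine group
\begin{gather*}
  \Aff_{g,h}=\bigl\{\begin{psmatrix}G&B\\0&1\end{psmatrix}\mid G\in\GL_g\bigr\}\subseteq\GL_n .
\end{gather*}
Given a representation of $\Aff_{g,h}(\CC)$ and $M\in\Lambda_h^+$, we let $\Jac_{g,h}(\RR)$ act on functions $\phi$ on $\HH_g\times\CC^{g\times h}$ through its action on $\phi(\tau,z)e(M\omega)$. A weight is called \emph{classical} if it is pulled back from a representation~$\sigma$ of $\GL_g(\CC)$. The coefficient $\phi_M(F)$ collects the terms of~$F$ with $T_h=M$. For $F\in\rmS_\rho(N)$ it is invariant under $\Jac_{g,h}\cap\Gamma(N)$ in weight~$\rho$.

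Jacobi forms of genus one and affine weight allow us to shrink one row of a Fourier index while keeping all other entries.

\begin{lemma}\label{la:row}
Let $F\in\rmS_\rho(L)$ and $a(T)\ne0$. Let $M$ arise from~$T$ by deleting the $i$-th row and column. Then $a(\tilde T)\ne0$ for some~$\tilde T$ that agrees with~$T$ outside this row and column and satisfies
\begin{gather*}
  \tilde T_{ii}\le L^3(k+2L^2\tr M).
\end{gather*}
\end{lemma}

\begin{proof}
After permuting coordinates we may assume $i=1$. Put $\phi=\phi_M(F)\neq0$, and regard its variable $z\in\CC^{n-1}$ as a column. Write $V=\bigoplus_{w=0}^kV_w$, where $\diag(s,1,\dots,1)$ acts on~$V_w$ by~$s^w$. The part of $\rho\begin{psmatrix}1&x'\\0&1\end{psmatrix}$ of degree~$b$ in~$x$ maps $V_w$ to $V_{w+b}$.

Hence a nonzero coordinate~$\theta$ of the lowest nonzero component of~$\phi$ satisfies
\begin{gather*}
  \theta(\tau,z+\lambda\tau+\mu)=e(-M[\lambda]\tau-2\lambda'Mz)\,\theta(\tau,z)
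  \quad\text{for }\lambda,\mu\in L\ZZ^{n-1}.
\end{gather*}
For general values of the other variables, it has $2L^2M_{11}$ zeros in~$z_1$ modulo $L(\ZZ\tau+\ZZ)$. This bounds its order along $z_1=0$. Its leading coefficient in~$z_1$ obeys the same kind of law in the remaining variables. By induction, $\theta$ has a nonzero Taylor coefficient at $z=0$ of total degree at most $2L^2\tr M$.

Now expand $\phi=\sum_{w,\nu}\phi_{w,\nu}(\tau)z^\nu$ with $V_w$-valued $\phi_{w,\nu}$, and choose $\phi_{w,\nu}\ne0$ with $\kappa=w+|\nu|$ minimal. We have shown that $\kappa\le k+2L^2\tr M$. For $\gamma=\begin{psmatrix}*&*\\c&d\end{psmatrix}$ in the principal congruence subgroup of level~$L$ of $\SL_2(\ZZ)$,
\begin{gather*}
  \phi\Bigl(\gamma\tau,\frac z{c\tau+d}\Bigr)
  =e\Bigl(\frac{cM[z]}{c\tau+d}\Bigr)\,
  \rho\begin{psmatrix}1&cz'\\0&1\end{psmatrix}
  \rho\begin{psmatrix}c\tau+d&0\\0&1\end{psmatrix}\phi(\tau,z).
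\end{gather*}
The nonconstant terms of the first two factors increase $w+|\nu|$. The coordinates of $\phi_{w,\nu}$ are therefore elliptic modular forms of weight~$\kappa$ and level~$L$. By the valence formula, $\phi_{w,\nu}$ has a nonzero Fourier coefficient of index $t\le\kappa L^3$. That coefficient is a linear combination of components of the $a(\tilde T)$ with $\tilde T_{11}=t$ and lower right block~$M$.
\end{proof}

\section{Fourier coefficients of cyclic index}

This section is devoted to Theorem~\ref{thm:cyclic}, which locates indices with cyclic discriminant group in the support of a cusp form or of one of its derivatives.

\begin{definition}
A half-integral matrix~$T$ is \emph{cyclic away from~$N$} if $\cork_p(2T)\le1$ for all odd primes $p\nmid N$ and if, in case $N$ is odd, $4\nmid\det2T$. For $N=1$ we simply call it \emph{cyclic}.
\end{definition}

Such a matrix satisfies $\cork_p(2T)\le1$ for every prime $p\nmid N$, including $p=2$.

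\subsection{Differential operators}\label{ssec:diffops}

A holomorphic differential operator~$D$ with constant coefficients, from $V$-valued to $W$-valued functions on~$\HH_n$, has a \emph{symbol}. This is the polynomial map $P\colon\Sym_n(\CC)\to\operatorname{Hom}(V,W)$ with $D(v\,e(TZ))=P(T)v\,e(TZ)$. Every polynomial map is a symbol. Although $D$ need not be covariant, the condition that it annihilates an automorphic function is preserved by the group.

\begin{lemma}\label{la:zariski}
Let $G\subseteq\Symp_{2n}$ be an algebraic subgroup, and let $f\colon\HH_n\to V$ be holomorphic and invariant under a Zariski dense subgroup of $G(\RR)$. If $D$ has constant coefficients and $Df=0$, then $D(f|\gamma)=0$ for all $\gamma\in G(\RR)$.
\end{lemma}

\begin{proof}
Fix $Z_0\in\HH_n$. By the chain rule, $D(f|\gamma)(\gamma^{-1}Z_0)$ is a linear combination of finitely many derivatives of~$f$ at~$Z_0$. Its coefficients are rational functions of~$\gamma$ whose denominators have no zeros on $\Symp_{2n}(\RR)$. It vanishes on a Zariski dense subgroup, and hence on $G(\RR)$. Since $Z_0$ is arbitrary, the claim follows.
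\end{proof}

\begin{corollary}\label{cor:noequation}
Let $\rho$ be irreducible with $\lambda_n>n$, and let $0\ne F\in\rmS_\rho(1)$. Then $DF\ne0$ for every $D\ne0$ with constant coefficients.
\end{corollary}

\begin{proof}
Under this condition on the weight, the space of all holomorphic functions $\HH_n\to V$ is topologically irreducible under $\Symp_{2n}(\RR)$, since its $\mathrm U(n)$-finite vectors are those of a holomorphic discrete series~\cite{HC}. If $DF=0$, then by Lemma~\ref{la:zariski} the operator~$D$ annihilates the closed span of the translates of~$F$, which is the whole space.
\end{proof}

Now fix $n=g+h$ and $M\in\Lambda_h^+$. A \emph{covariant differential operator} of index~$M$ from weight~$\rho$ to a classical weight~$\sigma$ is a holomorphic differential operator~$D$ on $\HH_g\times\CC^{g\times h}$ that intertwines the two actions of $\Jac_{g,h}(\RR)$. It commutes with real translations, so it has constant coefficients. Its symbol~$P$ is a polynomial on the matrices~$T$ with $T_h=M$. By~\eqref{eq:parabolic},
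\begin{gather}\label{eq:symbol}
  P(UTU')\rho(U)=\sigma(G)P(T)\quad\text{for }U=\begin{psmatrix}G&B\\0&1\end{psmatrix}\in\Aff_{g,h}(\RR).
\end{gather}
Let $\Orth(M)$ be the group of real matrices~$O$ with $OMO'=M$, and put $U_O=\diag(1_g,O)$. The element $\rot(U_O)$ normalizes the Jacobi group and preserves the index. Conjugating by it, we obtain a covariant operator $D^O$ with symbol $P(U_OTU_O')\rho(U_O)$.

\begin{example}
Let $\rho$ be the standard representation twisted by a power of the determinant, and write $\phi=(\phi_1,\phi_2)$ according to $V=\CC^g\oplus\CC^h$. The coordinates of~$\phi_2$ have classical weight, and so does $\phi_1-(4\pi\sqrt{-1})^{-1}\partial_zM^{-1}\phi_2$.
\end{example}

\subsection{Adding one row at a time}

Fix $0\le j<n$ and $T^0\in\Lambda_n^+$, and put $i=n-j$ and $M=T^0_j$. For $T\in\Lambda_n$ set
\begin{gather*}
  t(T)=T_{ii}\in\ZZ,\qquad r(T)=(2T_{i,i+1},\dots,2T_{i,n})'\in\ZZ^j .
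\end{gather*}
Given a cusp form~$F$, let $F^0$ be the part of its Fourier series supported on those~$T$ that share with~$T^0$ both the upper left block of size $i-1$ and the lower right block of size~$j$.

The next lemma is of Atkin--Lehner type. For elliptic modular forms, the underlying idea of playing a fractional translation against a congruence subgroup is classical~\cite{AL}. Results of this type for Siegel modular forms, which yield primitive Fourier indices, are in~\cite{Yamana,IKat}.

\begin{lemma}\label{la:key}
Let $F\in\rmS_\rho(L)$, let $p\nmid L$ be a prime, and let $D$ have constant coefficients. Suppose that $B\subseteq\FF_p\times\FF_p^j$ has one of the following properties.
\begin{enumerate}
\item[(a)] The projection $B\to\FF_p^j$ is injective.
\item[(b)] We have $p=2$, and there is $w\in\ZZ^j$ such that $M[w]$ is odd and $r'w=0$ for all $(t,r)\in B$.
\end{enumerate}
If $(t(T),r(T))$ reduces into~$B$ for every~$T$ in the support of $DF^0$, then $DF^0=0$.
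\end{lemma}

\begin{proof}
Let $J\cong\Jac_{1,j}$ be the subgroup of $\Symp_{2n}$ that fixes $e_a$ for $a\ne i$ and $f_a$ for $a<i$. We identify $\QQ^j$ with the span of $e_{i+1},\dots,e_n$. Then $J=\SL_2\ltimes H$, where $\SL_2$ acts on the span of $e_i$ and~$f_i$. The Heisenberg group $H(\QQ)$ is generated by
\begin{gather}\label{eq:heisenberg}
  \trans(e_iy'+ye_i'),\quad\rot(1+e_iy'),\quad\trans(X),
\end{gather}
with $y\in\QQ^j$ and with $X\in\Sym_j(\QQ)$ placed in the lower right corner. The translations that extract $F^0$ from~$F$ commute with~$J$. Therefore $F^0$ is invariant under $J\cap\Gamma(L)$.

Let $\cV$ be the span of the $J(\QQ)$-translates of~$F^0$, and let $\cK\subseteq\cV$ be the kernel of~$D$. Each element of~$\cV$ is invariant under a congruence subgroup of~$J$. By Lemma~\ref{la:zariski}, the subspace $\cK$ is stable under $J(\QQ)$. We must show that $F^0\in\cK$.

\emph{Case} (a). Let $\cH$ be the span of the $H(\QQ)$-translates of~$F^0$. By~\eqref{eq:parabolic}, the elements~\eqref{eq:heisenberg} preserve the quantity $\delta(T)=\det T_{j+1}/\det T_j$. Hence all elements of~$\cH$ have Fourier series supported on
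\begin{gather}\label{eq:delta}
  \delta(T)\ge(2\det2M)^{-1}.
\end{gather}

The element $u=\begin{psmatrix}1&1/p\\0&1\end{psmatrix}\in\SL_2(\QQ)$ multiplies the coefficient of index~$T$ by $e(t(T)/p)$. On~$B$, this factor is a function of~$r$, and so it is a linear combination of the characters $e(r'y/p)$ with $y\in\ZZ^j$. These are the factors by which the elements $\trans((e_iy'+ye_i')/p)$ act. The assumption on the support now shows that $F^0|u\in\cH+\cK$, and likewise for~$u^{-1}$. Since $\SL_2$ normalizes~$H$, the space $\cH+\cK$ is stable under the group~$\Delta$ generated by~$u$ and $\SL_2\cap\Gamma(L)$.

The group $\SL_2\cap\Gamma(L)$ is transitive on the primitive integral vectors in any given class modulo~$L$. For $s\ge0$, the element~$u$ maps the primitive vector $(p^s,L)'$ to $p^{-1}(p^{s+1}+L,pL)'$, and $(p^{s+1}+L,pL)'$ is primitive and congruent to $(p^{s+1},0)'$ modulo~$L$. Choose $b\ge1$ with $p^b\equiv1\pmod L$. After $b$ such steps we obtain $\gamma\in\Delta$ with $\gamma(1,0)'=p^{-b}(1,0)'$. Thus $\gamma$ is upper triangular with diagonal entries $p^{-b}$ and~$p^b$.

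Suppose that $P(T)a(T)\ne0$ for some~$T$ occurring in~$F^0$, where $P$ is the symbol of~$D$. Let $U(x)$ be the diagonal matrix with entry~$x$ in position~$i$ and entries~$1$ elsewhere. For $x=p^{-bs}$, the coefficient of $D(F^0|\gamma^s)$ of index $U(x)TU(x)$ is a nonzero multiple of
\begin{gather*}
  P\bigl(U(x)TU(x)\bigr)\,\rho(U(x))\,a(T).
\end{gather*}
This is a polynomial in~$x$ that does not vanish at $x=1$, so it is nonzero for all large~$s$. But $D(F^0|\gamma^s)\in D\cH$, and $\delta(U(x)TU(x))=x^2\delta(T)$ tends to zero. This contradicts~\eqref{eq:delta}.

\emph{Case} (b). For $x\in\QQ e_i+\QQ f_i$ define $\eta(x)\in H(\QQ)$ by
\begin{gather*}
  \eta(x)\xi=\xi+\langle x,\xi\rangle w+\langle w,\xi\rangle x .
\end{gather*}
We have $\gamma\eta(x)\gamma^{-1}=\eta(\gamma x)$ for $\gamma\in\SL_2(\QQ)$. The commutator of $\eta(x_1)$ and $\eta(x_2)$ is $\trans(2\langle x_1,x_2\rangle ww')$.

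The element $\eta(e_i/2)=\trans((e_iw'+we_i')/2)$ multiplies the coefficient of index~$T$ by $e(r(T)'w/2)$. By assumption it fixes the class of~$F^0$ in $\cV/\cK$. So does $\begin{psmatrix}1&0\\L&1\end{psmatrix}$, hence so does $\eta((e_i+Lf_i)/2)$, and hence so does the commutator $\trans(\frac L2ww')$. The latter multiplies~$F^0$ by $e(LM[w]/2)=-1$. It follows that $F^0\in\cK$.
\end{proof}

\begin{theorem}\label{thm:cyclic}
Let $F\in\rmS_\rho(N)$.
\begin{enumerate}
\item[(i)] Let $P$ be the symbol of an operator~$D$ with constant coefficients. If $DF\ne0$, then $P(T)a(T)\ne0$ for some~$T$ that is cyclic away from~$N$.
\item[(ii)] If $F\ne0$, then $a(T)\ne0$ for some~$T$ that is cyclic away from~$N$ and has $\tr T\le C_2(kN)^{A_2}$. Here $A_2$ and $C_2$ depend only on~$n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We show by induction on~$j$ that the support of $DF$ contains a matrix whose lower right block of size~$j$ is cyclic away from~$N$. There is nothing to show for $j=0$. Let $T^0$ be such a matrix for some $j<n$. We use the notation introduced before Lemma~\ref{la:key} and put $S=2M$. For $T$ with $T_j=M$ we have
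\begin{gather*}
  2T_{j+1}=\begin{pmatrix}2t&r'\\r&S\end{pmatrix},\qquad t=t(T),\quad r=r(T).
\end{gather*}
At primes $p\nmid2\det S$ this matrix has corank at most one, whatever $t$ and~$r$ are. Let $\Sigma$ be the finite set of primes that divide $2\det S$ but not~$N$. For each $p\in\Sigma$ we give a set $B_p$ as in Lemma~\ref{la:key}, such that $T_{j+1}$ satisfies the required condition at~$p$ whenever $(t,r)$ reduces outside~$B_p$.

If $p$ is odd, put
\begin{gather*}
  B_p=\bigl\{(M[y],Sy)\mid y\in\FF_p^j\bigr\}.
\end{gather*}
Since $Sy$ determines $M[y]=y'Sy/2$, this set has property~(a). Outside~$B_p$, the rank of $2T_{j+1}$ modulo~$p$ exceeds that of~$S$, so its corank is at most one.

If $p=2$, then $S$ is alternating modulo~$2$ and has corank at most one. For even~$j$ it is thus invertible modulo~$2$, and the same formula defines a set~$B_2$ with property~(a). We have
\begin{gather*}
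  \det2T_{j+1}=2\det S\cdot\bigl(t-M[S^{-1}r]\bigr),
\end{gather*}
which is not divisible by~$4$ outside~$B_2$. For odd~$j$, let the primitive vector~$w$ span the kernel of~$S$ modulo~$2$. Then $M[w]$ is odd, as otherwise $4\mid\det S$. The set $B_2=\{(t,r)\mid r'w=0\}$ has property~(b). Outside it, $r$ is not in the image of~$S$ modulo~$2$, and $\det2T_{j+1}$ is odd.

We now go through the primes $p\in\Sigma$ one after the other, and delete from~$F$ all terms for which $(t(T),r(T))$ reduces into~$B_p$. By Lemma~\ref{la:twist}, each deletion multiplies the level by~$p^2$, so the level stays coprime to the primes not yet treated. By Lemma~\ref{la:key}, each deletion preserves the property $DF^0\ne0$. We end with a form
\begin{gather}\label{eq:level}
  \tilde F\in\rmS_\rho(L),\qquad L\le N(2\det S)^2,
\end{gather}
for which $D\tilde F^0\ne0$. Any~$T$ in the support of $D\tilde F^0$ completes the induction step.

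(ii) We run the same induction with $D$ the identity, starting from the matrix provided by Lemma~\ref{la:siegel}. At the end of each step, we apply Lemma~\ref{la:row} to~$\tilde F$ and to the $i$-th row of a matrix in the support of~$\tilde F^0$. The resulting matrix~$\tilde T$ is again in the support of~$\tilde F^0$. Its diagonal entries other than the $i$-th are those of~$T^0$. Hence
\begin{gather*}
  \tr\tilde T\le\tr T^0+L^3(k+2L^2\tr T^0),
\end{gather*}
and $L\le4N(2\tr T^0)^{2n}$ by~\eqref{eq:level}. After $n$ steps, the trace is bounded as claimed.
\end{proof}

For Theorem~\ref{thm:constituents} we need to control the direction of the Fourier coefficients in~$V$. We normalize them by $\tilde a(T)=\rho(T^{-1/2})a(T)$.

\begin{corollary}\label{cor:generate}
Let $\rho$ be irreducible with $\lambda_n>n$. There is a finite set $\cT\subset\Lambda_n^+$ of cyclic matrices such that, for every nonzero $F\in\rmS_\rho(1)$, the vectors $\tilde a(T)$ with $T\in\cT$ generate~$V$ as a representation of $\Orth(n)$.
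\end{corollary}

\begin{proof}
Fix $F\ne0$, and suppose that the $\tilde a(T)$ for all cyclic~$T$ lie in a proper $\Orth(n)$-stable subspace. Let $\pi\ne0$ be the orthogonal projection onto its complement. For large~$b$, the function $G\mapsto\det(G)^{2b}\rho(G)\pi\rho(G)^{-1}$ is polynomial and right invariant under $\Orth(n)$. By the first fundamental theorem of invariant theory~\cite{Weyl}, it equals $P(GG')$ for a polynomial $P\ne0$. Then $P(T)a(T)=0$ for all cyclic~$T$. By Theorem~\ref{thm:cyclic}(i), the operator with symbol~$P$ annihilates~$F$, contrary to Corollary~\ref{cor:noequation}.

Thus for each~$F$ some finite set of cyclic matrices has the desired property. The same set works in a neighborhood of~$F$, and the unit sphere of $\rmS_\rho(1)$ is compact.
\end{proof}

\section{Determination of vector-valued Siegel cusp forms}

From now on $n=g+h$ with $g\ge3$ and $h\ge1$. In Section~\ref{ssec:representations} we show that cyclic matrices represent all large indices satisfying~\eqref{eq:corank}, and that they do so in many ways. In Section~\ref{ssec:proofs} we combine this with Theorem~\ref{thm:cyclic}.

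\subsection{Representations of quadratic forms}\label{ssec:representations}

Let $R$ be $\ZZ$ or~$\ZZ_p$. A \emph{primitive representation} of $M\in\Lambda_h^+$ by $T\in\Lambda_n^+$ over~$R$ is a matrix $X\in R^{n\times h}$ with $T[X]=M$ whose columns extend to a basis of~$R^n$. We quote the effective local-global principle of~\cite{ELMW}, applied to the integral forms $2M$ and~$2T$.

\begin{theorem}[Einsiedler--Lindenstrauss--Mohammadi--Wieser]\label{thm:elmw}
For $n\ge h+3$ there are $A_0,C_0>0$, depending only on $n$ and~$h$, with the following property. If $T\in\Lambda_n^+$ represents $M\in\Lambda_h^+$ primitively over $\ZZ_p$ for every prime~$p$, and if $\min M\ge C_0(\det2T)^{A_0}$, then $T$ represents~$M$ primitively over~$\ZZ$.
\end{theorem}

The local hypothesis will be checked by means of two standard facts.

\begin{lemma}\label{la:local}
The matrix $T$ represents~$M$ primitively over~$\ZZ_p$ in each of the following cases.
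\begin{enumerate}
\item[(i)] $\cork_p(2T)\le1$ and $\cork_p(2M)\le g-2$.
\item[(ii)] $T_h\equiv M\pmod{p^{b+3}}$, where $p^b$ exactly divides $\det2M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Call a quadratic space over~$\FF_p$ regular if its bilinear form is nondegenerate. Modulo~$p$, the form~$M$ is the orthogonal sum of a regular space and the radical~$R$ of its bilinear form. We embed~$R$ into the regular space $R\oplus R^\vee$ with quadratic form $(x,\xi)\mapsto M[x]+\xi(x)$. This embeds~$M$ into a regular space of dimension $h+\dim R\le n-2$. On the other hand, $T$ has a regular subspace of dimension at least $n-1$. Regular spaces over~$\FF_p$ are classified by their dimension and their discriminant or Arf invariant, so each embeds into every regular space of larger dimension.

We obtain~$X$ with $T[X]\equiv M\pmod p$ such that $2X'T$ has rank~$h$ modulo~$p$. The differential of $X\mapsto T[X]$ sends~$Y$ to the quadratic form $x\mapsto x'(2X'T)Yx$, and is therefore surjective modulo~$p$. Hensel's lemma lifts~$X$ to a primitive representation.

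(ii) Put $S=2M$ and $E=2T_h-S$. Then $S^{-1}E\equiv0\pmod{p^3}$. The binomial series $G=(1+S^{-1}E)^{1/2}$ converges to an element of $\GL_h(\ZZ_p)$ with $G'S=SG$. Hence $S[G]=SG^2=2T_h$, so $M$ is equivalent to~$T_h$ over~$\ZZ_p$.
\end{proof}

Applied to sublattices, Theorem~\ref{thm:elmw} also shows that the subspaces spanned by representations do not lie on a hypersurface of small degree.

\begin{lemma}\label{la:dense}
Let $T\in\Lambda_n^+$ be cyclic, and let $M$ satisfy~\eqref{eq:corank} with $N=1$. Let $q>8hk$ be a prime that does not divide $\det2T\cdot\det2M$, and assume that
\begin{gather*}
  \min M\ge C_0(q^{2g}\det2T)^{A_0}.
\end{gather*}
Let $\Phi$ be a polynomial on $\CC^{n\times h}$ with $\Phi(XG)=\det(G)^{2k}\Phi(X)$ for all $G\in\GL_h(\CC)$. If $\Phi$ vanishes at all primitive representations of~$M$ by~$T$ over~$\ZZ$, then $\Phi=0$.
\end{lemma}

\begin{proof}
The conditions on~$\Phi$ are linear equations with rational coefficients. If they have a nonzero solution, we may therefore assume that $\Phi$ has integral coefficients and is nonzero modulo~$q$. Its degree is $2hk$.

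Let $W\subset\FF_q^n$ be a subspace on which~$T$ is isometric to~$M$ modulo~$q$. Its preimage $\mathcal L\subset\ZZ^n$ has index~$q^g$. At primes $p\ne q$, the lattice $\mathcal L$ represents~$M$ primitively by Lemma~\ref{la:local}(i). At~$q$ it does so by Hensel's lemma, applied to a suitable basis of~$W$. Theorem~\ref{thm:elmw} yields a primitive representation~$X$ of~$M$ by~$\mathcal L$. Since $q\nmid\det2M$, the columns of~$X$ are independent in $\FF_q^n$. Hence they span~$W$, and $X$ is primitive in~$\ZZ^n$ as well. By its transformation law, $\Phi$ vanishes modulo~$q$ at every basis of~$W$.

Thus $\Phi$ vanishes at all $X\in\FF_q^{n\times h}$ for which $\det T[X]$ lies in the square class of $\det M$. We count these. A nonzero polynomial of degree~$b$ over~$\FF_q$ vanishes on a proportion of at most $b/q$ of all points. The first $h-1$ columns of a random~$X$ therefore have invertible Gram matrix with probability at least $1-2h/q\ge3/4$. Their orthogonal complement is then regular of dimension $g+1$. The norm of the projection of the last column to this complement lies in a prescribed square class with probability at least $\frac12(1-1/q)^2\ge1/3$. So $\Phi$ vanishes on at least a quarter of $\FF_q^{n\times h}$. This is impossible, since $2hk/q<1/4$.
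\end{proof}

\subsection{Determination and proofs of the main results}\label{ssec:proofs}

If $X$ is a primitive representation of~$M$ by~$T$ over~$\ZZ$, there is $U\in\SL_n(\ZZ)$ whose last $h$ rows form~$X'$. Then $(UTU')_h=M$. For forms on $\Gamma_1(N)$, the symmetry~\eqref{eq:symmetry} shows that
\begin{gather}\label{eq:reappears}
  \rho(U)\,a(T)\text{ is a Fourier coefficient of }\phi_M(F).
\end{gather}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=N^3N_M$, and suppose that $\phi_{M_0}(F)\ne0$ for some $M_0\equiv M\pmod m$. The part of~$F$ supported on $T_h\equiv M\pmod m$ is then a nonzero element of $\rmS_\rho(Nm^2)$, by Lemma~\ref{la:twist}. The integers $Nm^2$ and~$N$ have the same prime factors. Theorem~\ref{thm:cyclic}(ii) gives a matrix~$T$, cyclic away from~$N$, with
\begin{gather*}
  a(T)\ne0,\qquad T_h\equiv M\pmod m,\qquad\tr T\le C_2(kNm^2)^{A_2}.
\end{gather*}
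It represents~$M$ primitively over every~$\ZZ_p$, by Lemma~\ref{la:local}(i) if $p\nmid N$ and by Lemma~\ref{la:local}(ii) if $p\mid N$. Since $\det2T\le(2\tr T)^n$, we can choose $A$ and~$C$ in terms of~$n$ so that
\begin{gather*}
  C(kNN_M)^A\ge C_0(\det2T)^{A_0}
\end{gather*}
for all~$T$ obeying this trace bound. By Theorem~\ref{thm:elmw}, the matrix $T$ represents~$M$ primitively over~$\ZZ$. Now~\eqref{eq:reappears} gives $\phi_M(F)\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:congruences}]
Let $\cT$ be the finite set of cyclic $T\in\Lambda_n^+$ with $\tr T\le C_2k^{A_2}$. By Theorem~\ref{thm:cyclic}(ii), the map $F\mapsto(a(T))_{T\in\cT}$ embeds the group of cusp forms with coefficients in~$V_\ZZ$ into $V_\ZZ^{\cT}$. Let $N_0$ be the exponent of the torsion subgroup of its cokernel.

As in the preceding proof, every $T\in\cT$ represents~$M$ primitively. If $\phi_M(F)\equiv0\pmod m$, then by~\eqref{eq:reappears} the image of~$F$ equals $mx$ for some $x\in V_\ZZ^{\cT}$. The class of~$x$ in the cokernel is torsion. Hence $N_0x$ is the image of a form~$F_1$ with coefficients in~$V_\ZZ$, and $N_0F=mF_1$.
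\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constituents}]
Let $\cT$ be as in Corollary~\ref{cor:generate}. By Chebyshev's estimate, there is a prime $q>8hk$ that divides neither $\det2M$ nor any $\det2T$ with $T\in\cT$, and that satisfies $q\ll_\rho\log(3\det2M)$. With $A=2gA_0$ and $C_\rho$ large, Lemma~\ref{la:dense} applies to all $T\in\cT$.

Let $P$ be the symbol of~$D$. For real positive definite~$T$ with $T_h=M$, put
\begin{gather*}
  K(T)=\bigcap_{O\in\Orth(M)}\ker\bigl(P(U_OTU_O')\rho(U_O)\bigr)\subseteq V.
\end{gather*}
By~\eqref{eq:symbol}, we have $K(UTU')=\rho(U)K(T)$ for all~$U$ in the group generated by $\Aff_{g,h}(\RR)$ and the~$U_O$. The affine group acts transitively on these matrices~$T$. Since $P\ne0$, it follows that $K(T)\ne V$ for all of them. With $R=\diag(1_g,M^{1/2})$, the space
\begin{gather*}
  K_0=\rho(R)^{-1}K(RR')
\end{gather*}
is therefore a proper subspace of~$V$, and it is stable under $\Orth(g)\times\Orth(h)$. Let $\pi_0$ be the orthogonal projection onto its complement.

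Suppose that $D^O\phi_M(F)=0$ for all $O\in\Orth(M)$. This means that $a(T)\in K(T)$ whenever $T_h=M$. Fix $T\in\cT$, and consider the function
\begin{gather*}
  f(\kappa)=|\pi_0\,\rho(\kappa)\,\tilde a(T)|^2
\end{gather*}
on real matrices of size~$n$. It is a polynomial of degree~$2k$, left invariant under $\Orth(g)\times\Orth(h)$. Write $\kappa_1$ and $\kappa_2$ for the first~$g$ and the last~$h$ rows of~$\kappa$. By the first fundamental theorem, $f$ is a polynomial of degree~$k$ in $\kappa_1'\kappa_1$ and $\kappa_2'\kappa_2$. These two matrices add up to the identity if $\kappa\in\Orth(n)$. On $\Orth(n)$ we thus have $f(\kappa)=f^*(\kappa_2'\kappa_2)$ for a polynomial~$f^*$ of degree at most~$k$. Then
\begin{gather*}
  \Phi(X)=\det(T[X])^k\,f^*\bigl(T^{1/2}X\,T[X]^{-1}X'T^{1/2}\bigr)
\end{gather*}
is a polynomial in~$X$ with $\Phi(XG)=\det(G)^{2k}\Phi(X)$.

Let $X$ be a primitive representation of~$M$ by~$T$, and choose~$U$ as in~\eqref{eq:reappears}. Write $UTU'=(U_1R)(U_1R)'$ with $U_1\in\Aff_{g,h}(\RR)$. The matrix $\kappa=(U_1R)^{-1}UT^{1/2}$ is orthogonal, and $\kappa_2=M^{-1/2}X'T^{1/2}$. From
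\begin{gather*}
  \rho(U)a(T)=a(UTU')\in K(UTU')=\rho(U_1R)K_0
\end{gather*}
we get $\rho(\kappa)\tilde a(T)\in K_0$, that is, $\Phi(X)=0$. Lemma~\ref{la:dense} shows that $\Phi$ vanishes identically.

As $X$ runs through the real matrices of rank~$h$, the argument of~$f^*$ in the definition of~$\Phi$ runs through all orthogonal projections of rank~$h$. Hence $f$ vanishes on $\Orth(n)$. The $\Orth(n)$-orbit of $\tilde a(T)$ is thus contained in the proper subspace~$K_0$ for every $T\in\cT$. By Corollary~\ref{cor:generate}, this forces $F=0$.
\end{proof}

\end{document}
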